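\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Finitely generated uniquely complemented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a method for constructing uniquely complemented lattices without enlarging a given finite set of generators. It shows that Huntington's conjecture, according to which such lattices are distributive, fails even for finitely generated lattices. More precisely, every countable lattice embeds in a uniquely complemented lattice which is generated by four elements under meet and join alone. The number four is optimal, and `finitely generated' cannot be replaced by `finitely presented'.
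\end{abstract}

\section{Sound partial lattices}

This section describes the problem and introduces the notion of sound partial lattice, by means of which we shall solve it. We then show that suitable chains of sound partial lattices have uniquely complemented unions.

We begin by fixing our terminology.

\begin{definition}
Two elements $p,q$ of a bounded lattice are \emph{complements} of each other if $p\vee q=1$ and $p\wedge q=0$. The lattice is \emph{uniquely complemented} (resp. \emph{at most uniquely complemented}) if each element has exactly (resp. at most) one complement.
\end{definition}

Throughout, `generated' refers to the operations $\wedge$ and $\vee$ only; complementation may not be used.

The conjecture that uniquely complemented lattices are distributive goes back to Huntington \cite{Hu}. It is true under various finiteness conditions: for instance, finite uniquely complemented lattices are Boolean \cite{BW}. It is also true in the presence of many lattice identities \cite{PMV}; see \cite{Sa} and \cite{Gr} for surveys. In general it is false, since Dilworth \cite{Di} embedded every lattice in a uniquely complemented one. Chen and Gr\"atzer \cite{CG} showed that for an at most uniquely complemented lattice the embedding can be made to preserve $0$ and $1$. Adams and Sichler \cite{AS} found counterexamples in proper varieties of lattices, and Harding \cite{Ha} found $\kappa$-complete ones for every infinite cardinal $\kappa$.

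These constructions adjoin fresh complements infinitely many times. They therefore produce unions of strictly increasing chains of sublattices, which are not finitely generated. This leaves the following question, to which we know of no earlier answer:
\begin{quote}
\emph{Is every finitely generated uniquely complemented lattice distributive (equivalently, finite)?}
\end{quote}
We answer it in the negative in Theorem \ref{main}. Recall that, by a theorem of Sorkin \cite{So} and Dean \cite{De1}, every countable lattice embeds in a three-generated one. Our result cannot be obtained by alternating this embedding with Dilworth's, because each of the two loses the property secured by the other.

A set of generators of a lattice lies in no proper sublattice. The stages of our construction will thus have to be partial structures.

\begin{definition}
A \emph{partial lattice} is a poset $P$ with a least element $0$ and a greatest element $1\neq 0$, together with a set of \emph{prescribed joins} $\bigvee S=p$ and a set of \emph{prescribed meets} $\bigwedge S=p$. Here $S$ is a finite non-empty subset of $P$, whose members are called the \emph{arguments}, and each prescribed equation is required to be true in the poset $P$.

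A partial lattice $Q$ is an \emph{extension} of $P$ if $P$ is a subposet of $Q$ with the same bounds and every equation prescribed in $P$ is prescribed in $Q$.
\end{definition}

An \emph{ideal} of $P$ is a down-set which contains $0$ and is closed under the prescribed joins; it is \emph{proper} if it does not contain $1$. \emph{Filters} are defined dually. For $p\in P$, the set $\dn p=\{q\mid q\leq p\}$ is an ideal and $\up p=\{q\mid q\geq p\}$ is a filter. An ideal (resp. filter) of an extension of $P$ intersects $P$ in an ideal (resp. filter) of $P$.

\begin{definition}
A \emph{cut} of $P$ is a pair $(I,F)$, where $I$ is an ideal, $F$ is a filter, and every element of $I$ lies below every element of $F$. The cuts $(\dn p,\up p)$ are called \emph{principal}.

Two cuts $(I,F)$ and $(J,G)$ are \emph{complementary} if no proper ideal contains $I\cup J$ and no proper filter contains $F\cup G$. Two elements are \emph{complements in $P$} if their principal cuts are complementary.

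We say that $P$ is \emph{sound} if any two complementary cuts are both principal and every element has at most one complement in $P$.
\end{definition}

The idea of tracking a future element through its ideal of lower bounds and its filter of upper bounds comes from Dean's description of the lattice freely generated by a partial lattice \cite{De2}. Its use for controlling complements is due to Chen and Gr\"atzer \cite{CG}.

Note that if $(I,F)$ is a cut and $p\in I\cap F$, then $(I,F)=(\dn p,\up p)$.

Suppose now that $(I,F)$ and $(J,G)$ are complementary. If $I$ is improper then $F=\{1\}$, so $G$ is improper, and the two cuts are those of $1$ and $0$. The same reasoning applies to $J$, $F$ and $G$. If the two cuts are not those of $0$ and $1$, we call the pair \emph{non-trivial}. For a non-trivial pair we thus have:
\begin{equation}\label{nt}
I,J,F,G\text{ are proper},\qquad I,J\neq\{0\},\qquad F,G\neq\{1\}.
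\end{equation}
Indeed, if for example $I=\{0\}$, then the proper ideal $J$ contains $I\cup J$.

\begin{lemma}\label{restrict}
Let $Q$ be an extension of a sound partial lattice $P$. Suppose that for every non-trivial pair of complementary cuts $(I,F)$, $(J,G)$ of $Q$, the cuts $(I\cap P,F\cap P)$ and $(J\cap P,G\cap P)$ are complementary in $P$. Then $Q$ is sound.
\end{lemma}

\begin{proof}
As $P$ is sound, the restricted cuts are the principal cuts of two elements $p,q$ which are complements in $P$. Then $p\in I\cap F$ and $q\in J\cap G$, so the given cuts are the principal cuts of $p$ and $q$ in $Q$. Hence complementary cuts of $Q$ are principal, and every pair of complements in $Q$ is a pair of complements in $P$.
\end{proof}

\begin{proposition}\label{union}
Let $P_0\subseteq P_1\subseteq\cdots$ be a chain of extensions of sound partial lattices, with union $L$. Suppose that any two elements of $L$ have a prescribed join and a prescribed meet in some $P_n$, and that every element of $L$ has a complement in some $P_n$. Then $L$ is a uniquely complemented lattice, in which all the prescribed equations hold.
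\end{proposition}

\begin{proof}
An equation prescribed in $P_n$ is true in $P_m$ for all $m\geq n$, and hence in the poset $L$. So $L$ is a lattice.

Let $p,q$ be complements in $P_n$. The elements of $P_n$ which lie below $p\vee q$ in $L$ form an ideal of $P_n$ containing $p$ and $q$. Thus $p\vee q=1$, and dually $p\wedge q=0$.

Conversely, if $p,q$ are complements in $L$, then the equations $p\vee q=1$ and $p\wedge q=0$ are prescribed in $P_n$ for all large $n$, so that $p,q$ are complements in these $P_n$. Uniqueness of complements in $L$ now follows from the soundness of the $P_n$.
\end{proof}

\section{The extension method}

Our aim in this section is to provide the extensions from which the chain in Proposition \ref{union} will be assembled.

The plan is as follows. We need three steps, each preserving soundness. The first prescribes a join or a meet, and the second supplies a complement. The third makes a given element expressible in terms of the generators. For this last step we keep in reserve some elements which are already so expressible, but about which very little has been decided. The step uses up the reserve and produces a new one. This is reminiscent of small cancellation constructions in group theory, where relations are imposed on long words in the generators, although no result of that theory is needed.

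The first step is an adjunction of the kind underlying \cite{De2}. Given $p,q\in P$, let $A$ be the ideal generated by $p$ and $q$, and let $B=\up p\cap\up q$. For $r\in B$ the ideal $\dn r$ contains $A$, so $(A,B)$ is a cut. We define $P[p\vee q]$ as follows.
\begin{itemize}
\item If $(A,B)$ is the principal cut of an element $r$, we keep the poset $P$ and prescribe $p\vee q=r$.
\item Otherwise $A\cap B=\emptyset$. We adjoin a new element $j$, lying above exactly the elements of $A$ and below exactly those of $B$, and we prescribe $p\vee q=j$.
\end{itemize}
The structure $P[p\wedge q]$ is defined dually.

\begin{proposition}\label{first}
If $P$ is sound, then $P[p\vee q]$ and $P[p\wedge q]$ are sound extensions of $P$.
\end{proposition}

\begin{proof}
By duality it suffices to treat $Q=P[p\vee q]$. In the first case $r$ is the supremum of $p$ and $q$, and it already belongs to every ideal containing them. So $P$ and $Q$ have the same ideals and filters, and there is nothing to prove.

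In the second case $j$ is the supremum of $p$ and $q$ in $Q$. The old prescribed joins remain true because $A$ is an ideal, and the old prescribed meets remain true because $B$ is a filter. We verify the hypothesis of Lemma \ref{restrict} for complementary cuts $(I,F)$, $(J,G)$ of $Q$.

Suppose that a proper ideal $H$ of $P$ contains $(I\cup J)\cap P$. Put $H'=H\cup\{j\}$ if $A\subseteq H$, and $H'=H$ otherwise. If $H$ meets $B$, or contains $p$ and $q$, then $A\subseteq H$; hence $H'$ is an ideal of $Q$. If $j\in I\cup J$, then again $A\subseteq H$. So $H'$ is a proper ideal containing $I\cup J$, a contradiction.

Suppose that a proper filter $Z$ of $P$ contains $(F\cup G)\cap P$. Put $Z'=Z\cup\{j\}$ if $B\subseteq Z$, and $Z'=Z$ otherwise. If $Z$ meets $A$, or if $j\in F\cup G$, then $B\subseteq Z$. Since no new meet has been prescribed, $Z'$ is a proper filter of $Q$ containing $F\cup G$. This is also a contradiction.
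\end{proof}

For the second step, which is modelled on \cite{CG}, let $s\in P$ have no complement in $P$; in particular $s\neq0,1$. We obtain $P[s']$ by adjoining a new element $u$, comparable only with $0$ and $1$, and prescribing $u\vee s=1$ and $u\wedge s=0$.

\begin{proposition}\label{second}
If $P$ is sound, then $P[s']$ is a sound extension of $P$ in which $s$ has a complement.
\end{proposition}

\begin{proof}
All the prescribed equations are clearly true in $P[s']$, and $u$ is a complement of $s$. Let $(I,F)$, $(J,G)$ be a non-trivial complementary pair.

Suppose first that $u$ lies in none of the four sets. Proper ideals and proper filters of $P$ are still ideals and filters of $P[s']$. So the two cuts are complementary in $P$, and they are therefore the cuts of a pair of complements in $P$.

Otherwise we may assume that $u\in I\cup F$. By (\ref{nt}) we then have $I=\{0,u\}$ and $F=\{u,1\}$. The set $J\cup\{u\}$ is not an ideal, which forces $s\in J$. Dually $s\in G$. Hence $(J,G)$ is the cut of $s$.

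Thus $\{u,s\}$ is the only new pair of complements, and $P[s']$ is sound.
\end{proof}

The third step requires a further notion. As usual, an \emph{atom} is a minimal non-zero element.

\begin{definition}
A \emph{reserve} in a partial lattice $P$ is a set $R=\{r_1,\ldots,r_{40}\}$ of forty atoms such that:
\begin{enumerate}
\item[(R1)] any three distinct members of $R$ have prescribed join $1$ and prescribed meet $0$;
\item[(R2)] no element other than $1$ lies above two distinct members of $R$;
\item[(R3)] $\up r\cup\up r'$ is a filter for all $r,r'\in R$.
\end{enumerate}
\end{definition}

By (R1), a proper ideal or a proper filter contains at most two members of $R$.

The complete graph on $\{1,\ldots,40\}$ is the disjoint union of $39$ perfect matchings, and each of these splits into four matchings with five edges. Since $39\cdot4\geq43\cdot3$, we can fix, once and for all, pairwise disjoint sets of edges
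\[
E_{ij}\qquad(1\leq i\leq43,\ 1\leq j\leq3),
\]
each consisting of five edges no two of which share a vertex. We identify an edge with the corresponding two-element subset of $R$.

Let $R$ be a reserve in $P$ and let $t\in P\setminus\{0,1\}$. We define $P[R,t]$ by adjoining to $P$ new elements
\[
m_e\quad\Bigl(e\in\bigcup_{i,j}E_{ij}\Bigr),\qquad l_{ij},\qquad o_i\qquad(1\leq i\leq43,\ 1\leq j\leq3).
\]
We call the $l_{ij}$ \emph{lines}. All the new elements lie between $0$ and $1$, and the remaining strict inequalities involving them are these:
\begin{align*}
m_e&<p &&\text{for } e=\{r,r'\}\text{ and } p\in P,\ p\in\up r\cup\up r';\\
m_e&<l_{ij} &&\text{for } e\in E_{ij};\\
o_i&<l_{ij} &&\text{for all } i,j;\\
o_i&<p &&\text{for } i\in\{41,42,43\}\text{ and } p\in P,\ p\geq t.
\end{align*}
This is a partial order, in which the $m_e$ and the $o_i$ are atoms and the lines are maximal below $1$. Besides the equations of $P$, we prescribe
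\begin{equation}\label{gadget}
m_{\{r,r'\}}=r\wedge r',\quad l_{ij}=\bigvee_{e\in E_{ij}}m_e,\quad o_i=l_{i1}\wedge l_{i2}\wedge l_{i3},\quad t=o_{41}\vee o_{42}\vee o_{43}.
\end{equation}
We also prescribe that any three distinct members of $R^+=\{o_1,\ldots,o_{40}\}$ have join $1$ and meet $0$.

\begin{lemma}\label{gadgetlemma}
The structure $Q=P[R,t]$ is a partial lattice extending $P$, and $R^+$ is a reserve in it. Moreover:
\begin{enumerate}
\item[(a)] no new element lies above a non-zero element of $P$, and no element of $P\setminus\{1\}$ lies above a line or a member of $R^+$;
\item[(b)] the down-closure $\dn H$ in $Q$ of a proper ideal $H$ of $P$ is an ideal of $Q$;
\item[(c)] every proper filter $Z$ of $P$ is contained in a proper filter of $Q$ which is disjoint from $R^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) is read off from the definition, and it implies that the prescribed joins of $P$ remain true. The upper bounds in $P$ of a new element form one of the sets $\up r\cup\up r'$, $\up t$, $\{1\}$. These are filters of $P$ by (R3), so the prescribed meets of $P$ remain true as well.

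Let us check the equations (\ref{gadget}) in turn.
\begin{itemize}
\item Since $r,r'$ are distinct atoms of $P$ and $t\neq0$, the only non-zero common lower bound of $r$ and $r'$ in $Q$ is $m_{\{r,r'\}}$.
\item Two distinct edges $e,e'\in E_{ij}$ are disjoint. So by (R2) no element of $P\setminus\{1\}$ lies above both $m_e$ and $m_{e'}$, and their common upper bounds are $l_{ij}$ and $1$.
\item The common lower bounds of any two of $l_{i1},l_{i2},l_{i3}$ are $0$ and $o_i$.
\item The common upper bounds of any two of $o_{41},o_{42},o_{43}$ are the elements of $\up t$.
\end{itemize}
For $i\leq40$ we have $\up o_i=\{o_i,l_{i1},l_{i2},l_{i3},1\}$. It follows that the equations prescribed for $R^+$ are true, and that $R^+$ satisfies (R1)--(R3).

(b) We have $\dn H\cap P=H$, and $\dn H$ contains no member of $R^+$. It contains $o_{41}$ only if $t\in H$. It contains $m_e$ only if $e$ meets $H\cap R$, a set with at most two elements, and this cannot happen for all five edges of an $E_{ij}$. So $\dn H$ is closed under all the prescribed joins.

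(c) By (a), $Z$ is an up-set of $Q$. It includes at most one edge $e$. If it includes an edge $e$ belonging to some $E_{ij}$, then $Z\cup\{m_e,l_{ij}\}$ is a filter of $Q$. Otherwise $Z$ itself is a filter of $Q$.
\end{proof}

The next proposition is the heart of the method.

\begin{proposition}\label{third}
If $P$ is sound, then so is $Q=P[R,t]$.
\end{proposition}

\begin{proof}
Let $(I,F)$, $(J,G)$ be a non-trivial pair of complementary cuts of $Q$. We verify the hypothesis of Lemma \ref{restrict} by proving three claims.

\emph{Claim 1: each of $F$ and $G$ contains an element of $P\setminus\{1\}$.}

Suppose for instance that $F\cap P=\{1\}$. The $m_e$ and $o_{41},o_{42},o_{43}$ all have upper bounds in $P\setminus\{1\}$. So every element of $F$ other than $1$ is a line or a member of $R^+$.

If $F$ contains some $o\in R^+$, then $I=\{0,o\}$ by (\ref{nt}). As $G\neq\{1\}$, condition (R2) for $R^+$ shows that $J$ contains at most one member of $R^+$. But $o$ is an argument only of prescribed joins of three members of $R^+$. Hence $I\cup J=J\cup\{o\}$ is a proper ideal, a contradiction.

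So $F$ consists of $1$ and lines. The up-set $F\cup G$ does not contain $0$, and therefore it is not a filter. Thus some prescribed meet has all its arguments in $F\cup G$, but neither all in $F$ nor all in $G$. One of these arguments lies in $F\setminus G$ and is consequently a line, so the meet is $o_i=l_{i1}\wedge l_{i2}\wedge l_{i3}$ for some $i$. One of $F,G$ contains two of these three lines, and the corresponding ideal is contained in $\dn o_i$. The other contains some $l_{ij}$, and the corresponding ideal is contained in $\dn l_{ij}$. Hence $I\cup J\subseteq\dn l_{ij}$, again a contradiction.

\emph{Claim 2: no proper ideal of $P$ contains $(I\cup J)\cap P$.}

Suppose that $H$ is such an ideal, and consider the down-set $H'=I\cup J\cup\dn H$ of $Q$. We have $H'\cap P=H$. We shall show that $H'$ is an ideal, contradicting complementarity.

By Claim 1 there are $f,g\in P\setminus\{1\}$ with $I\subseteq\dn f$ and $J\subseteq\dn g$. By Lemma \ref{gadgetlemma}(a), $H'$ then contains no member of $R^+$. If $m_e\in H'$, then $e$ meets the set
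\[
R\cap(H\cup\dn f\cup\dn g),
\]
which has at most $2+1+1=4$ elements by (R1) and (R2). So $H'$ does not contain all five arguments of the join defining any line.

It remains to consider the join defining $t$. Suppose that $o_{41},o_{42},o_{43}\in H'$ but $t\notin H$. Then none of these three atoms lies in $\dn H$, and neither $I$ nor $J$ contains all of them. By symmetry we may assume that $I$ contains two of them and that $J$ contains the third, say $o$. Then $F\subseteq\up t\subseteq\up o$ and $G\subseteq\up o$. This is impossible, as $\up o$ is a proper filter.

\emph{Claim 3: no proper filter of $P$ contains $(F\cup G)\cap P$.}

The ideals $I\cap P$ and $J\cap P$ are proper, so by Claim 2 neither of them is $\{0\}$. By Lemma \ref{gadgetlemma}(a) it follows that $F\cup G\subseteq P$. The claim now follows from Lemma \ref{gadgetlemma}(c).
\end{proof}

Finally, we must make sure that the first two steps do not spoil the new reserve.

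\begin{proposition}\label{persist}
Let $Q=P[R,t]$ and let $p,q,s\in P$. Then $R^+$ is a reserve in $Q[p\vee q]$, in $Q[p\wedge q]$ and, if $s$ has no complement in $Q$, in $Q[s']$.
\end{proposition}

\begin{proof}
It is enough to check two things: the new element, if there is one, is incomparable with all the members of $R^+$; and the newly prescribed meet, if there is one, does not violate (R3).

For $Q[s']$ both are immediate, since the new meet has $u$ as an argument. The meet $p\wedge q$ does not violate (R3) because $\up o\cap P=\{1\}$ for $o\in R^+$.

Suppose that $Q[p\vee q]$ has a new element. Then $p\neq0$, and the ideal $A$ of $Q$ generated by $p$ and $q$ is proper. By Lemma \ref{gadgetlemma}(b) we have $A\subseteq\dn(A\cap P)$. So both $A$ and $\up p\cap\up q$ are disjoint from $R^+$, by Lemma \ref{gadgetlemma}(a).

Suppose that $Q[p\wedge q]$ has a new element. Then $p\neq1$, and the filter $B$ of $Q$ generated by $p$ and $q$ is proper. Lemma \ref{gadgetlemma}(c), applied to $B\cap P$, shows that $B$ is disjoint from $R^+$. So is $\dn p\cap\dn q$, by Lemma \ref{gadgetlemma}(a).
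\end{proof}

\section{Applications}

\subsection{A reserve on four generators}

To start the construction we need a sound partial lattice with a reserve which can be reached from few elements.

Let $T$ be the poset with elements
\[
0,\ 1,\ a,\ b,\ c,\ d,\ v,\qquad x_n,\ y_n,\ z_n,\ w_n\ \ (0\leq n\leq41),\qquad r_i\ \ (1\leq i\leq40).
\]
Its atoms are $a$, $c$, the $x_n$, the $z_n$ and the $r_i$. The following table lists the non-zero elements strictly below each of the other elements different from $0$ and $1$; symbols whose index is out of range are to be ignored.
\[
\begin{array}{c|l}
b & \text{all the } z_n\\
d & \text{all the } x_n\\
y_n & a,\ x_n,\ z_n,\ r_n\\
w_n & c,\ z_n,\ x_{n+1},\ r_{n-1}\\
v & a,\ b,\ x_0,\ y_0\text{ and all the } z_n
\end{array}
\]
We prescribe, for all indices in range,
\begin{equation}\label{ladder}
\begin{gathered}
v=a\vee b,\qquad x_0=v\wedge d,\qquad y_n=x_n\vee a,\qquad z_n=y_n\wedge b,\\
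w_n=z_n\vee c,\qquad x_{n+1}=w_n\wedge d,\qquad r_i=y_i\wedge w_{i+1},
\end{gathered}
\end{equation}
together with the equations (R1) for $R_0=\{r_1,\ldots,r_{40}\}$. The table shows that all these equations are true in the poset. Since $\up r_i=\{r_i,y_i,w_{i+1},1\}$, the set $R_0$ is a reserve. By (\ref{ladder}), each $r_i$ is obtained from $a,b,c,d$ by prescribed operations.

\begin{proposition}\label{base}
The partial lattice $T$ has no non-trivial pair of complementary cuts.
\end{proposition}

\begin{proof}
Put $\mathcal A=\{a,x_0,\ldots,x_{41}\}$ and $\mathcal C=\{c,z_0,\ldots,z_{41}\}$. We first show that two atoms $p,q$ (possibly equal) lie in a common proper filter if both are outside $\mathcal C$, or if both are outside $\mathcal A$.

Let $p,q\notin\mathcal C$. An atom outside $\mathcal C$ lies below at most one $w_n$. Let $U$ be the complement of the union of $\dn b$, $\dn c$ and the sets $\dn w_n$ for those $w_n$ which lie above neither $p$ nor $q$. Then $U$ is an up-set which contains $p$, $q$ and $x_0$, but not $b$. If $w_n\in U$, then $x_{n+1}$ and $r_{n-1}$ (when they exist) belong to $U$, since they lie below no other $w_m$. Moreover, $U$ contains at most two of the $w_n$, and hence at most two of the $r_i$. Inspection of (\ref{ladder}) now shows that $U$ is a proper filter.

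Let $p,q\notin\mathcal A$. An atom outside $\mathcal A$ lies below at most one $y_n$. This time let $U$ be the complement of the union of $\dn d$, $\dn a$ and the sets $\dn y_n$ for those $y_n$ which lie above neither $p$ nor $q$. Then $U$ is an up-set which contains $p$ and $q$, but not $d$. If $y_n\in U$, then $z_n$ and $r_n$ (when it exists) belong to $U$. As before, $U$ contains at most two of the $r_i$, and it is a proper filter.

Suppose now that $(I,F)$, $(J,G)$ is a non-trivial complementary pair. Both $I$ and $J$ contain atoms. For any atoms $p\in I$ and $q\in J$ we have $F\cup G\subseteq\up p\cup\up q$, so no proper filter contains both $p$ and $q$. Therefore one of them is in $\mathcal A$ and the other in $\mathcal C$. Interchanging the cuts if necessary, we may assume that all the atoms of $I$ are in $\mathcal A$ and all those of $J$ are in $\mathcal C$.

By the table, $I\subseteq\{a\}\cup\dn d$ and $J\subseteq\{c\}\cup\dn b$. In particular $I$ contains no $y_n$, so it cannot contain both $a$ and an $x_n$. Thus $I=\{0,a\}$ or $I\subseteq\dn d$. In the same way, $J=\{0,c\}$ or $J\subseteq\dn b$. Hence $I\cup J$ is contained in one of the sets
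\[
\{0,a,c\},\qquad \dn v,\qquad \{c\}\cup\dn d,\qquad \dn b\cup\dn d.
\]
Each of these is a proper ideal, and we have reached a contradiction.
\end{proof}

\subsection{The embedding theorem}

Let $K$ be a bounded lattice with $0\neq1$, regarded as a partial lattice by prescribing all binary joins and meets. We write $T+K$ for the disjoint union of $T$ and $K$ with their bounds identified. Elements of $T\setminus\{0,1\}$ are incomparable with those of $K\setminus\{0,1\}$, and the prescribed equations are those of the two summands. Clearly $T+K$ is a partial lattice in which $R_0$ is a reserve.

\begin{lemma}\label{sum}
If $K$ is at most uniquely complemented, then $T+K$ is sound.
\end{lemma}

\begin{proof}
Let $(I,F)$, $(J,G)$ be a non-trivial complementary pair. By (\ref{nt}), each of the two cuts is contained in a single summand. They cannot lie in different summands, for then $I\cup J$ would be a proper ideal. Proper ideals and filters of a summand are ideals and filters of $T+K$, so the cuts are complementary in their common summand. By Proposition \ref{base}, this summand is $K$.

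Consequently there are $p\in I$, $q\in J$, $f\in F$ and $g\in G$ with $p\vee q=1$ and $f\wedge g=0$ in $K$. Since $p\leq f$ and $q\leq g$, both $p$ and $f$ are complements of $q$, whence $p=f$. Similarly $q=g$. So the two cuts are the principal cuts of a pair of complements in $K$, and our assertion follows.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Every countable, at most uniquely complemented lattice $K$ with $0\neq1$ is a $\{0,1\}$-sublattice of an infinite uniquely complemented lattice $L$ generated by four elements. In particular, every countable lattice embeds in a four-generated uniquely complemented lattice, and there exist four-generated uniquely complemented lattices which are not distributive.
\end{theorem}

\begin{proof}
We define a chain of countable sound partial lattices $P_n$ with reserves $R_n$. We start from $P_0=T+K$, which is sound by Lemma \ref{sum}, with the reserve $R_0$.

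At stage $n$ we choose an element $t_n\in P_n\setminus\{0,1\}$ and a task. A task is either to join two elements $p,q$ of $P_n$, or to meet two such elements, or to complement an element $s$ of $P_n$. We form $Q=P_n[R_n,t_n]$, and we let $P_{n+1}$ be $Q[p\vee q]$, $Q[p\wedge q]$ or $Q[s']$ accordingly. If the task is to complement $s$ and $s$ already has a complement in $Q$, we put $P_{n+1}=Q$.

By Propositions \ref{third}, \ref{first} and \ref{second}, $P_{n+1}$ is a sound extension of $P_n$. By Lemma \ref{gadgetlemma} and Proposition \ref{persist}, $R_{n+1}=R_n^+$ is a reserve in it.

All the $P_n$ are countable. We can therefore arrange, by the usual bookkeeping, that every task concerning elements of $L=\bigcup_nP_n$ is chosen at some stage, and that every element of $L\setminus\{0,1\}$ occurs as some $t_n$. By Proposition \ref{union}, $L$ is a uniquely complemented lattice in which all the prescribed equations hold. In particular, $K$ is a $\{0,1\}$-sublattice of $L$.

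Let $L'$ be the sublattice of $L$ generated by $a,b,c,d$. It contains $R_0$ by (\ref{ladder}), and hence it contains $0$ and $1$ by (R1). If it contains $R_n$, then by (\ref{gadget}) it contains $R_{n+1}$ and $t_n$. Thus $L'=L$.

The reserves $R_n$ are pairwise disjoint, so $L$ is infinite. As finitely generated distributive lattices are finite, $L$ is not distributive. Finally, an arbitrary countable lattice becomes at most uniquely complemented when a new least and a new greatest element are adjoined to it.
\end{proof}

\subsection{Sharpness}

Neither the number of generators nor the finiteness condition in Theorem \ref{main} can be improved, as the next two results show. We write $\mathbf 2$ for the two-element lattice, and $x'$ for the complement of an element $x$ of a uniquely complemented lattice.

\begin{proposition}\label{three}
A uniquely complemented lattice $L$ generated by three elements is a finite Boolean lattice.
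\end{proposition}

\begin{proof}
There are only finitely many homomorphisms from $L$ onto $\mathbf 2$, and we argue by induction on their number.

Let $g_1,g_2,g_3$ generate $L$. Partition $\{1,2,3\}$ into two non-empty sets; let $p$ be the join of the generators indexed by the first, and $q$ the meet of those indexed by the second. The set $\dn p\cup\up q$ is a sublattice containing the generators, so it is the whole of $L$.

Suppose that $q\leq p$ for every such partition. Then the pairwise meets of the generators are all equal to $0$, and their pairwise joins are all equal to $1$. So $g_2$ and $g_3$ are both complements of $g_1$. Hence $g_2=g_3$ and $0=g_2\wedge g_3=g_2\vee g_3=1$, that is, $L$ is trivial.

Suppose instead that $q\not\leq p$ for some partition. The characteristic function $\chi$ of $\up q$ is then a homomorphism onto $\mathbf 2$, with $\chi^{-1}(0)=\dn p$. Given $x\geq q$, put $y=(x\wedge p)\vee q\leq x$. We have $\chi(y')=0$, so $y'\wedge x\leq p\wedge x\leq y$, and thus $y'\wedge x=0$. Also $y'\vee x=1$. Hence $x$ is a complement of $y'$, which gives $x=y=(x\wedge p)\vee q$. Dually, $(x\vee q)\wedge p=x$ for all $x\leq p$.

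It follows that $x\mapsto(x\wedge p,\chi(x))$ is an order isomorphism $L\to\dn p\times\mathbf 2$, whose inverse sends $(x,0)$ to $x$ and $(x,1)$ to $x\vee q$. The factor $\dn p$ is uniquely complemented and three-generated, and it has fewer homomorphisms onto $\mathbf 2$ than $L$. We conclude by the inductive hypothesis.
\end{proof}

The following observation rests on Dean's description of finitely presented lattices \cite{De2}; we include the short argument.

\begin{proposition}\label{fp}
A uniquely complemented lattice $L$ which is finitely presented as a lattice is a finite Boolean lattice.
\end{proposition}

\begin{proof}
We may assume that $0\neq1$. Fix a finite presentation of $L$, and terms representing $0$ and $1$. Let $P\subseteq L$ be the finite set consisting of the generators and of the values of all subterms of these two terms and of the defining relations. Prescribe in $P$ all the binary joins and meets of $L$ whose arguments and values lie in $P$.

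The map $p\mapsto\dn p$, from $P$ to the finite lattice of ideals of $P$, preserves the prescribed operations. It therefore respects the defining relations, and extends to a lattice homomorphism $\alpha$ defined on $L$. By induction on terms, every member of $\alpha(x)$ lies below $x$. Hence $x\vee y=1$ if and only if $\alpha(x)\vee\alpha(y)=P$.

Dually, there is a map $\beta$ from $L$ to the finite set of filters of $P$ such that $x\wedge y=0$ if and only if $\beta(x)\cup\beta(y)$ generates the improper filter.

So two elements with the same images under $\alpha$ and $\beta$ have the same complement, and are therefore equal. Thus $L$ is finite, and it is Boolean by \cite{BW}.
\end{proof}

\section{Examples}

We close by recording two families of examples which come from making particular choices in the proof of Theorem \ref{main}. The first shows that, although the lattices in question have no finite presentation, one can compute in some of them.

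\begin{proposition}
There is an infinite four-generated uniquely complemented lattice with solvable word problem.
\end{proposition}

\begin{proof}
Take $K=\mathbf 2$. Then all the $P_n$ are finite, and the bookkeeping can be done effectively, so that $P_n$ is computable from $n$. To evaluate a term in $a,b,c,d$, run the construction until all the joins and meets needed have been prescribed. Since elements are never identified at a later stage, this decides whether two terms have the same value.
\end{proof}

The second shows that there are as many examples as cardinality permits.

\begin{proposition}
There are $2^{\aleph_0}$ pairwise non-isomorphic four-generated uniquely complemented lattices.
\end{proposition}

\begin{proof}
The sets $E_{ij}$ were fixed once and for all. Hence (\ref{ladder}) and (\ref{gadget}) express $t_n$ as $\tau_n(a,b,c,d)$, for a lattice term $\tau_n$ which depends neither on $K$ nor on the choices made during the construction.

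Let $K$ be the chain of rational numbers with two bounds adjoined, and let $(k_n)$ be an enumeration of the rationals without repetitions. Choose $t_{2n}=k_n$, leaving the odd stages for the bookkeeping of the other elements. In the resulting lattice,
\[
\tau_{2m}(a,b,c,d)\leq\tau_{2n}(a,b,c,d)\quad\text{if and only if}\quad k_m\leq k_n.
\]
As the enumeration varies, the right-hand side defines $2^{\aleph_0}$ different orderings of the natural numbers. A countable lattice has only countably many quadruples of elements, so it accounts for only countably many of these orderings. Therefore $2^{\aleph_0}$ isomorphism types occur.
\end{proof}

\end{document}
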